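\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\SUN}{\mathrm{SU}(N)}
\newcommand{\mre}{\mathrm{e}}
\newcommand{\mrd}{\mathrm{d}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\cov}{\overline{c}}
\newcommand{\Lr}[1]{L_{#1}^{\mathrm r}}
\newcommand{\lr}[1]{l_{#1}^{\mathrm r}}
\newcommand{\eps}{\varepsilon}

\title{Mass gap, rotator spectrum and free energy of the
$\SUN\times\SUN$ chiral sigma model to fourth order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the finite volume expansion of the massless $\SUN\times\SUN$ chiral
model from two loops to three, using dimensional regularization. We obtain the
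isospin susceptibility for any aspect ratio of the box, and the energies of all
rotator states, the mass gap included, through order $F^{-8}L^{-9}$. No
6-derivative coupling enters. The logarithms and the dependence on the
4-derivative couplings are given in closed form. The spectrum contains one new
$N$-independent constant, which is expressed through three-loop momentum sums
but not evaluated numerically. It cancels in ratios of levels. For $N\ge4$ the
deviation from Casimir scaling involves the quartic Casimir invariant and is
not of the form assumed previously.
\end{abstract}

\section{Introduction}

In a periodic box of side $L$ with $FL\gg1$, the lowest states of QCD with $N$
massless flavors are those of a quantum rotator on $\SUN$. This is the
$\delta$-regime of Leutwyler~\cite{Leut}. Chiral perturbation theory
($\chi$PT)~\cite{Wein,GL} expands the levels in powers of $1/(FL)^2$, with
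coefficients that depend on the low energy constants (LEC's). For the O($n$)
model, which contains the case $N=2$, the second order term was found
in~\cite{HN} and the third order term was computed in~\cite{Has09,NWe,NW16}.
Niedermayer and Weisz~\cite{NW} obtained the third order mass gap and isospin
susceptibility for general $N$. Up to this order the levels are proportional to
the quadratic Casimir invariant $C_2$.

Much less is known at fourth order. In two dimensions Shin~\cite{Shin} computed
the three-loop O($n$) mass gap on the lattice. We know of no corresponding
result in four dimensions. It was noticed in~\cite{NW17} that the
susceptibility in a long box differs slightly from that of the standard
rotator. The difference was attributed to a fourth order term proportional to
$C_2^2$, for O($n$) in~\cite{NW17,NW18} and for $\SUN\times\SUN$ by Balog,
Niedermayer and Weisz~\cite{BNW}. In these papers the form of the term is
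assumed and its coefficient is found by matching. In $d=4$ the term of the same
order that is linear in $C_2$ was left undetermined.

Here we compute the complete fourth order. After fixing the notation in
sect.~\ref{sec:lag} we derive the three-loop susceptibility,
eq.~\eqref{R3ren}, in sect.~\ref{sec:chem}. In sect.~\ref{sec:gap} we show that
to all orders the rotator spectrum is a Legendre transform of the free energy.
This gives the levels~\eqref{levels} and the mass gap~\eqref{gap}. Our spectrum
confirms the $C_2^2$ term of~\cite{BNW} for $N=2,3$ and corrects it for
$N\ge4$. Two independent checks of the three-loop result are given in
Appendices~\ref{app:poles} and~\ref{app:d1}.

All statements refer to the perturbative expansion at zero quark mass and zero
baryon number. The computation is analytic. One shape function $r_3(\ell)$ and
its limit $c_3$ are defined by explicit sums, and we have not evaluated them
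numerically. They depend neither on $N$ nor on the LEC's.

\section{The effective Lagrangian}
\label{sec:lag}

For $U(x)\in\SUN$ put $j_\mu=-i\,\partial_\mu U\,U^\dagger=j_\mu^a\lambda^a$,
where $\tr\lambda^a\lambda^b=2\delta_{ab}$ and $a=1,\dots,N_1\equiv N^2-1$.
With $g^2=1/F^2$ the Euclidean terms with two and four derivatives
are~\cite{GL}
\begin{align}
\mcL_1&=\frac1{4g^2}\tr(j_\mu j_\mu)\,,\\
\mcL_2&=-L_0\tr(j_\mu j_\nu j_\mu j_\nu)-L_1\tr^2(j_\mu j_\mu)
-L_2\tr(j_\mu j_\nu)\tr(j_\mu j_\nu)-L_3\tr(j_\mu j_\mu j_\nu j_\nu)
\nonumber\\
&\equiv\kappa_{abcd}\,j^a_\mu j^b_\mu j^c_\nu j^d_\nu\,.
\end{align}
The tensor $\kappa$ is symmetric in $ab$, in $cd$, and under exchange of the
two pairs. We shall need three of its contractions,
\begin{equation}
\kappa_1=\kappa_{aacc}=-4N_1K_1\,,\quad
\kappa_2=\kappa_{abab}=-4N_1K_2\,,\quad
\kappa_3=\kappa_{abcd}f_{ace}f_{bde}=-4NN_1K_3\,,
\label{kappas}
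\end{equation}
for which Appendix~\ref{app:group} gives
\begin{equation}
\begin{aligned}
K_1&=-\tfrac1NL_0+N_1L_1+L_2+\tfrac{N_1}NL_3\,,\\
K_2&=\tfrac{N_1}NL_0+L_1+\tfrac{N^2}2L_2+\tfrac{N^2-2}{2N}L_3\,,\\
K_3&=-\tfrac N2L_0+L_1-\tfrac12L_2+\tfrac N4L_3\,.
\end{aligned}
\label{Ks}
\end{equation}
The first two combinations occur at third order~\cite{NW}. The last is new.

In $D=4+q$ dimensions the couplings are renormalized by~\cite{GL,NW}
\begin{equation}
L_i=\Lr{i}+\frac{v_i\,\mu^q}{16\pi^2}\Bigl(\frac1q+\ln\cov\Bigr)\,,\qquad
(v_0,v_1,v_2,v_3)=\Bigl(\frac N{48},\frac1{16},\frac18,\frac N{24}\Bigr)\,,
\label{Lren}
\end{equation}
with $\ln\cov=-\frac12(\ln4\pi-\gamma_E+1)$. Substituting $v_i$ for $L_i$
in~\eqref{Ks} gives $5N^2/48$ for both $K_1$ and $K_2$, and zero for $K_3$. In
the final formulae $\Lr0$ is to be dropped for $N=3$. For $N=2$ one drops
$\Lr0,\Lr3$ and sets $\Lr{1,2}=\lr{1,2}/4$.

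\subsection{Perturbative expansion}

The box $L_t\times L^{d-1}$ is periodic, with aspect ratio $\ell=L_t/L$. As
in~\cite{NW} we regularize by adding $q=D-d$ compact dimensions. The total
volume is $V$, the spatial volume is $V_s=V/L_t$, and
\begin{equation}
u\equiv\frac1V\,,\qquad \int_p\equiv u\sum_p\,.
\end{equation}
The constant mode is removed by the Faddeev--Popov method. The propagator is
therefore $G_p=1/p^2$ for $p\ne0$, and zero for $p=0$. Sums of polynomials
vanish, and $p^2G_p=1-\delta_{p,0}$, so that $\int_pp^2G_p=-u$.

The one-loop sums we need are
\begin{equation}
I_{nm}=\int_pp_0^{2m}G_p^n\,,\qquad
T_{\mu\nu}=\int_pp_\mu p_\nu G_p\,,\qquad
Y_{\mu\nu}=\int_pp_\mu p_\nu p_0^2G_p^3\,.
\end{equation}
Let $[X]_n$ be the sum of $X\,G_1\cdots G_n$, with $G_i=G_{p_i}$, over momenta
obeying $p_1+\dots+p_n=0$, with one $\int_p$ for each independent momentum. The
two-loop sums are
\begin{equation}
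W=[p_{10}^2]_3\,,\qquad W_a=[p_{10}^2G_1]_3\,,\qquad W_b=[p_{10}^2G_2]_3\,.
\end{equation}
For $p_{1,2}=-P/2\pm r$ define $B(P)=\int_{p_1}G_1G_2$ and
$B_{\mu\nu}(P)=\int_{p_1}r_\mu r_\nu G_1G_2$. With $\eps_i=p_{i0}G_i$,
$s=(p_1+p_2)^2$ and $t=(p_1+p_4)^2$, the three-loop sums are
\begin{equation}
\begin{aligned}
X_1&=\int_PP_0^2B^2\,,&
X_3&=\bigl[s^2(\eps_1^2-\tfrac12\eps_1\eps_2)\bigr]_4\,,\\
X_2&=\int_PG_PB_{0\mu}B_{0\mu}\,,&\qquad
X_4&=\bigl[st\,(2\eps_1^2-2\eps_1\eps_2+\eps_1\eps_3)\bigr]_4\,.
\end{aligned}
\label{Xs}
\end{equation}

\section{The chemical potential}
\label{sec:chem}

We couple an imaginary chemical potential $\Omega=\Omega^a\lambda^a$ to the
left charges. This amounts to the boundary condition
$U(x_0+L_t)=\mre^{iL_t\Omega}U(x_0)$. With $\omega^2=\Omega^a\Omega^a$ the free
energy density is
\begin{equation}
f(\Omega)=-u\ln\frac{Z(\Omega)}{Z(0)}=\chi\,\omega^2+\mathcal O(\Omega^4)\,,
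\qquad
\chi=\frac1{2g^2}\bigl(1+g^2R_1+g^4R_2+g^6R_3+\dots\bigr)\,.
\label{chi}
\end{equation}
In terms of the left and right isospin generators,
$\chi=2uL_t^2\langle J_{L3}^2\rangle$. Since
$\langle J_{L3}J_{R3}\rangle=0$, this equals
$uL_t^2\langle(J_{L3}-J_{R3})^2\rangle$, the susceptibility of~\cite{NW}.

We write $U=\mre^{i\Omega x_0}\mre^{ig\xi}U_0$ with constant $U_0$ and
$\int_x\xi=0$. Up to a conjugation $j_\mu=\Omega\,\delta_{\mu0}+J_\mu$, where,
with $(x\times y)^c=f_{abc}x^ay^b$,
\begin{equation}
J_\mu=g\,\partial_\mu\xi-g^2\xi\times\partial_\mu\xi
+\tfrac23g^3\,\xi\times(\xi\times\partial_\mu\xi)+\dots
\label{J}
\end{equation}
Then $\mcL_1$, together with the zero mode term of~\cite{NW}, becomes
\begin{equation}
\frac{\omega^2}{2g^2}+\frac12(\partial_\mu\xi)^2
-\Omega\cdot(\xi\times\partial_0\xi)
+\frac{2g}3\,\Omega\cdot\bigl(\xi\times(\xi\times\partial_0\xi)\bigr)
-\frac{g^2}6(\xi\times\partial_\mu\xi)^2+\frac{g^2N}3u\,\xi^2+\dots
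\label{Lxi}
\end{equation}

\subsection{Graphs contributing at fourth order}
\label{sec:graphs}

A graph with $l$ loops and vertices carrying $2+2n_i$ derivatives contributes
to $R_{l+\sum n_i}$. Here each factor $u$ from the zero mode action counts as a
loop. There are thus four classes of graphs for $R_3$.

Tree graphs with eight derivatives are of order $\Omega^8$ and do not
contribute to $\chi$.

The one-loop graphs have one 6-derivative vertex or two 4-derivative vertices.
Their summand at order $\Omega^2$ is homogeneous of degree two in the loop
momentum $p$. It is also the $00$ component of an O($D$) covariant tensor,
because the twist enters only through the vector $\Omega\,\delta_{\mu0}$. It is
therefore a linear combination of $p^2$ and $p_0^2$, and its sum over $p\ne0$
vanishes. \emph{Hence $R_3$ contains no 6-derivative coupling and no term
quadratic in the $L_i$.} The Wess--Zumino--Witten term is odd under a spatial
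reflection, so it has to occur twice. It too could enter only through these
one-loop graphs.

What remains is $R_3=R_3^{(a)}+R_3^{(b)}$, where $R_3^{(a)}$ comes from
three-loop graphs of $\mcL_1$ and $R_3^{(b)}$ from two-loop graphs with one
vertex of $\mcL_2$.

The $N$ dependence of $R_3^{(a)}$ can be found in advance. The vertices of
$\mcL_1$ and of the zero mode action are built from structure constants. Each
carries as many $f$'s as powers of $g$, plus one if it contains $\Omega$. After
averaging, $\Omega^a\Omega^b\to\delta_{ab}\,\omega^2/N_1$, every group factor
is a connected closed graph of six $f$'s. A connected trivalent graph with at
most six vertices has a cycle of length at most three, unless it is the
complete bipartite graph $K_{3,3}$. Cycles of length one, two and three can be
removed, giving factors $0$, $\pm N$ and $\pm N/2$. The group factor of
$K_{3,3}$ vanishes, since exchanging two vertices on one side reverses three
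$f$'s on the other. Every group factor is thus a fixed multiple of $N^3N_1$,
and
\begin{equation}
R_3^{(a)}=\frac{N^3}8\,R_3^{(a)}\Big|_{N=2}\,.
\label{N3}
\end{equation}

\subsection{Contribution from the 2-derivative term}

For $N=2$ we use the equivalent O(4) model with unit vector field $S$. It is
useful for checks to treat O($n$) with general $n=k+2$. We consider
\begin{equation}
R=1-\frac{u}{(n-1)g^2}\sum_{\alpha<\beta}\langle Q_{\alpha\beta}^2\rangle\,,
\qquad Q_{\alpha\beta}=2\int_xS_\alpha\partial_0S_\beta\,,
\end{equation}
which is the O($n$) susceptibility of~\cite{NW16} divided by its leading term.
For $n=4$ the left twist rotates two orthogonal planes by the same angle. It
gives $2g^2\chi=1-ug^{-2}\langle(Q_{01}+Q_{23})^2\rangle$, which equals $R$ by
O(4) invariance.

Put $S=(\sqrt{1-g^2\pi^2},\,g\pi)$ with $\int_x\pi=0$. The zero mode action is
$-(k+1)\ln\bigl(u\int_xS_0\bigr)$~\cite{Has84}, and the interaction is
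\begin{equation}
\begin{aligned}
&g^2\int_x\Bigl[\frac18(\partial_\mu\pi^2)^2+\frac{k+1}2\,u\,\pi^2\Bigr]\\
&\quad+g^4\Bigl\{\frac12\int_x\pi^2(\pi\cdot\partial_\mu\pi)^2
+\frac{k+1}8\Bigl[u\int_x(\pi^2)^2+\Bigl(u\int_x\pi^2\Bigr)^2\Bigr]\Bigr\}
+\dots
\end{aligned}
\label{Aint}
\end{equation}
Separating $Q_{0i}$ from $Q_{ij}$ gives $R=1-g^4\Phi-2kg^2\Psi$, where
\begin{equation}
\begin{aligned}
\Phi&=u\Bigl\langle\Bigl(\int_x\bigl[\pi^2+\tfrac14g^2(\pi^2)^2+\dots\bigr]
\partial_0\pi_1\Bigr)^2\Bigr\rangle=\Phi_0+g^2\Phi_1+\dots\,,\\
\Psi&=u\Bigl\langle\Bigl(\int_x\pi_1\partial_0\pi_2\Bigr)^2\Bigr\rangle
=\Psi_0+g^2\Psi_1+g^4\Psi_2+\dots
\end{aligned}
\end{equation}

\paragraph{The correlator $\Phi$.}
The lowest order is $\Phi_0=2kW$. There are three contributions at the next
order. A self-contraction turns $(\pi^2)^2$ into $2(k+3)I_{10}\pi^2$, so the
operator with five fields gives
\begin{equation}
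\Phi_1^{(1)}=2k(k+3)I_{10}W\,.
\end{equation}
The one-loop self-energy is $g^2(I_{10}p^2+ku)$. Inserting it into the three
lines gives
\begin{equation}
\Phi_1^{(2)}=-6kI_{10}W-2k^2u\,(W_a+2W_b)\,.
\end{equation}
In the last graph two lines from each operator meet at a quartic vertex. The
third line, with index $l$ and momentum $P$, joins the two operators. The
operator vertex is $2i(P_0\,\mathsf S_{ijl}+r_0\,\mathsf A_{ijl})$, with
\begin{equation}
\mathsf S_{ijl}=\delta_{ij}\delta_{l1}
-\tfrac12(\delta_{i1}\delta_{jl}+\delta_{j1}\delta_{il})\,,\qquad
\mathsf A_{ijl}=\delta_{i1}\delta_{jl}-\delta_{j1}\delta_{il}\,.
\end{equation}
These tensors obey $\mathsf S_{iil}=k\delta_{l1}$,
$\mathsf S_{ijl}\mathsf S_{ijl}=3k/2$ and $\mathsf A_{ijl}\mathsf A_{ijl}=2k$.
The quartic vertex is $-g^2$ times
$\delta_{ij}\delta_{i'j'}P^2+\delta_{ii'}\delta_{jj'}(r-r')^2
+\delta_{ij'}\delta_{ji'}(r+r')^2$, and the symmetry factor is $1/4$. Hence
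\begin{equation}
\Phi_1^{(3)}=-\int_PG_P\Bigl\{P_0^2\bigl(k^2P^2B^2+6kBB_{\mu\mu}\bigr)
-8kB_{0\mu}B_{0\mu}\Bigr\}\,.
\end{equation}
From $r^2=\frac12(p_1^2+p_2^2)-\frac14P^2$ we have
$B_{\mu\mu}=I_{10}-uG_P-\frac14P^2B$. The three terms then add up to
\begin{equation}
\Phi_1=2k(k-3)I_{10}W+(6k-2k^2)uW_a-4k^2uW_b
-\bigl(k^2-\tfrac32k\bigr)X_1+8kX_2\,.
\label{Phi1}
\end{equation}

\paragraph{The correlator $\Psi$.}
Add $2\tau\int_x\pi_1\partial_0\pi_2$ to the action. The free energy density
changes by $-2\tau^2\Psi+\mathcal O(\tau^4)$, and the propagators of
$\pi_1\pm i\pi_2$ become $G_p^\pm=G_p/(1\pm2\tau\eps)$, where $\eps=p_0G_p$. So
we need only the vacuum graphs of~\eqref{Aint} at order $\tau^2$.

Define the matrices $\mathsf P_{ij}=\langle\pi_i\pi_j\rangle$,
$\mathsf M_{ij}=\langle\partial_\mu\pi_i\partial_\mu\pi_j\rangle$ and
$\mathsf C_{ij}=\langle\pi_i\partial_0\pi_j\rangle$ of free contractions at one
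point. In the directions 1 and 2,
\begin{equation}
\mathsf P=I_{10}+4\tau^2I_{31}\,,\qquad \mathsf M=-u+4\tau^2I_{21}\,,\qquad
\mathsf C^2=-4\tau^2I_{21}^2\,.
\end{equation}
In the other $k-1$ directions they take their values at $\tau=0$. The graphs
with one and two loops give $\Psi_0=I_{21}$ and
$\Psi_1=2I_{21}^2-2I_{10}I_{21}-2kuI_{31}$. Together with $\Phi_0$ this
reproduces the third order result of~\cite{NW16}.

At order $g^4$ there are four contributions. The vertex with six fields adds
\[
\tfrac12\tr\mathsf P\,\bigl(\tr\mathsf P\mathsf M+\tr\mathsf C^2\bigr)
+\tr\mathsf P^2\mathsf M+\tr\mathsf P\mathsf C^2
\]
to the free energy density, so that
\begin{equation}
\Psi_2^{(1)}=(k+3)\bigl(4uI_{10}I_{31}-2I_{10}^2I_{21}+2I_{10}I_{21}^2\bigr)\,.
\end{equation}
The zero mode terms of order $g^4$ add
$\frac14(k+1)\bigl[u(\tr\mathsf P)^2+u\tr\mathsf P^2
+u^2\sum_i\int_p(G_p^{i})^2\bigr]$, where $i$ runs over the $k+1$ species.
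Since $\int_p(G_p^\pm)^2=I_{20}+12\tau^2I_{41}$,
\begin{equation}
\Psi_2^{(2)}=-(k+1)\bigl[2(k+2)uI_{10}I_{31}+3u^2I_{41}\bigr]\,.
\end{equation}
The ring with two self-energy insertions adds
$-\frac12\int_p(\Sigma G^+)^2$. Here
$\Sigma(p)=\int_{p'}(p-p')^2G^+_{p'}+(k+1)u$, so for $p\ne0$
\[
\Sigma G^+=\frac{I_{10}+kuG_p+4\tau I_{21}\eps+4\tau^2(I_{31}+I_{21}G_p)}
{1+2\tau\eps}\,.
\]
Using $\int_{p\ne0}1=-u$ we find
\begin{equation}
\begin{aligned}
\Psi_2^{(3)}={}&4I_{21}^3-8I_{10}I_{21}^2+5I_{10}^2I_{21}
+(8k-2)uI_{10}I_{31}\\
&-8kuI_{21}I_{31}+2kuI_{20}I_{21}+3k^2u^2I_{41}\,.
\end{aligned}
\end{equation}
Finally, two quartic vertices can be joined by four lines. At $\tau=0$ this
adds $-\frac1{16}\bigl[(k+1)^2s^2+2(k+1)st\bigr]_4$. The first term has two
index loops, $(12)$ and $(34)$, and the second has one, $(1234)$. On a loop of
species $\pm$ the propagators $G^+$ and $G^-$ alternate. Such a loop therefore
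acquires the factor
\[
1+4\tau^2\bigl(2\eps_1^2-\eps_1\eps_2\bigr)\qquad\text{or}\qquad
1+4\tau^2\bigl(4\eps_1^2-4\eps_1\eps_2+2\eps_1\eps_3\bigr)\,,
\]
respectively. We have relabelled lines, and dropped terms odd in $\tau$ since
they cancel between the two species. The result is
\begin{equation}
\Psi_2^{(4)}=(k+1)X_3+X_4\,.
\label{Psi4}
\end{equation}
The coefficient of $g^6$ in $R$ is $-\Phi_1-2k\sum_{i=1}^4\Psi_2^{(i)}$.

\subsection{Contribution from the 4-derivative terms}

Here $N$ is general. We need $\langle\mcL_2\rangle$ at order $\Omega^2$,
computed with~\eqref{Lxi}. We order the terms by the number of explicit factors
$\Omega$ in $\mcL_2$, and omit an overall factor $g^4\omega^2/N_1$ in
\eqref{t1}--\eqref{t4}. If $M$ denotes the map $x\mapsto\Omega\times x$, the
propagator is $(p^2+2ip_0M)^{-1}$, and $M^2$ averages to $-N\omega^2/N_1$.

\emph{Two explicit factors.} With
$\langle J^a_\mu J^b_\nu\rangle=\delta_{ab}C_{\mu\nu}$ these terms are
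$(2\kappa_1C_{\nu\nu}+4\kappa_2C_{00})\,\omega^2/N_1$. The self-energy
from~\eqref{Lxi} is $g^2N(u-\frac13I_{10}p^2)$. Three terms of order $g^4$ in
$C_{\mu\nu}$ are proportional to $NI_{10}T_{\mu\nu}$. They come from the square
of the second term of~\eqref{J}, from its third term, and from the self-energy.
Their coefficients are $1,-\frac43,\frac13$, so they cancel. What is left is
$C_{\mu\nu}=g^2T_{\mu\nu}-g^4Nu\int_pp_\mu p_\nu G_p^2$. The order $g^2$
reproduces the third order result of~\cite{NW},
\begin{equation}
R_2^{(b)}=\frac2{N_1}\bigl(-2\kappa_1u+4\kappa_2I_{11}\bigr)
=16K_1u-32K_2I_{11}\,,
\end{equation}
and the order $g^4$ gives
\begin{equation}
-2N\kappa_1uI_{10}-4N\kappa_2uI_{21}\,.
\label{t1}
\end{equation}

\emph{One explicit factor.} The operator is
$4\kappa_{abcd}\Omega^aJ_0^bJ_\nu^cJ_\nu^d$. Suppose first that the other
$\Omega$ comes from the propagator, through
$\langle\xi^a\partial_\nu\xi^b\rangle=-2M_{ab}I_{21}\delta_{\nu0}$. Then one of
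the currents is taken at order $g^2$. Its self-contraction is
$-2Ng^2I_{21}\Omega\,\delta_{\mu0}$, which rescales $\Omega$ in the preceding
result and gives
\begin{equation}
-4NI_{21}\bigl(-2\kappa_1u+4\kappa_2I_{11}\bigr)\,.
\label{t2}
\end{equation}
Its contractions with the other two currents are proportional to
$\kappa_3I_{21}I_{11}$. Their weights are $-2,1,1$ when the current of order
$g^2$ has the index $b,c,d$, so they cancel.

The other $\Omega$ can also come from the cubic vertex in~\eqref{Lxi}. Let the
lines $b,c,d$ carry momenta $p_1,p_2,p_3$. The six contractions of
$\kappa_{abcd}\,\partial_0\xi^b\partial_\nu\xi^c\partial_\nu\xi^d$ with this
vertex sum to $-\kappa_3\,p_{10}(p_2\cdot p_3)(-2p_{10}+p_{20}+p_{30})$.
Including the factor $4\cdot(-\frac23)$ we get
\begin{equation}
-8\kappa_3\bigl[p_{10}^2\,p_2\cdot p_3\bigr]_3=-8\kappa_3\,uI_{21}\,.
\label{t3}
\end{equation}
The last step follows from $2p_2\cdot p_3=p_1^2-p_2^2-p_3^2$.

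\emph{No explicit factor.} At $\Omega=0$ the expectation value is
$g^4(\kappa_1T_{\mu\mu}T_{\nu\nu}+2\kappa_2T_{\mu\nu}T_{\mu\nu})$. The twist
shifts $T_{\mu\nu}$ by $4N\omega^2Y_{\mu\nu}/N_1$, which gives
\begin{equation}
-8N\kappa_1uI_{21}+16N\kappa_2T_{\mu\nu}Y_{\mu\nu}\,.
\label{t4}
\end{equation}

\subsection{Summary}

Setting $k=2$ in \eqref{Phi1}--\eqref{Psi4} and using~\eqref{N3}, we have in
any dimension
\begin{equation}
\begin{aligned}
\frac{R_3^{(a)}}{N^3}={}&-2I_{21}^3-I_{10}I_{21}^2+\tfrac52I_{10}^2I_{21}
+u\bigl(8I_{21}I_{31}-5I_{10}I_{31}-2I_{20}I_{21}\bigr)-\tfrac32u^2I_{41}\\
&+\tfrac12I_{10}W+u\bigl(2W_b-\tfrac12W_a\bigr)
+\tfrac18X_1-2X_2-\tfrac32X_3-\tfrac12X_4\,.
\end{aligned}
\label{R3a}
\end{equation}
The sum of \eqref{t1}--\eqref{t4}, multiplied by $2/N_1$, is
\begin{equation}
R_3^{(b)}=16N\bigl[K_1\,uI_{10}+(2K_2+4K_3)\,uI_{21}-8K_2\,\Delta\bigr]\,,
\qquad \Delta\equiv T_{\mu\nu}Y_{\mu\nu}-I_{11}I_{21}\,.
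\label{R3b}
\end{equation}

\subsection{Renormalization of the free energy in $d=4$}

The sums in~\eqref{R3b} are finite at $q=0$. By sect.~\ref{sec:graphs} the
6-derivative counterterms~\cite{BCE} do not contribute. The divergence of
$R_3^{(a)}$ must therefore be cancelled by~\eqref{Lren} alone. This requires a
simple pole,
\begin{equation}
R_3^{(a)}=-\frac{5N^3}{48\pi^2}\,\frac{\mcU}{q}+\mathcal O(1)\,,\qquad
\mcU\equiv uI_{10}+2uI_{21}-8\Delta\,.
\label{pole}
\end{equation}
In Appendix~\ref{app:poles} we obtain exactly this pole from~\eqref{R3a}. We
can then define the $N$-independent shape function
\begin{equation}
r_3(\ell)=L^6\lim_{q\to0}\Bigl\{\frac{R_3^{(a)}}{N^3}
+\frac5{48\pi^2}\frac{L^{-q}}{q}\,\mcU\Bigr\}\,,
\label{r3}
\end{equation}
in which $\mcU$ is taken in $D$ dimensions. Let $K_i^{\mathrm r}$ be the
combinations~\eqref{Ks} of the $\Lr{i}$, and put
\begin{equation}
\widehat K_{1,2}=K_{1,2}^{\mathrm r}+\frac{5N^2}{768\pi^2}\ln(\cov\mu L)\,.
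\end{equation}
These do not depend on $\mu$. The fourth order coefficient in~\eqref{chi} is
\begin{equation}
\boxed{\;R_3=\frac{N^3}{L^6}\,r_3(\ell)
+16N\Bigl[\widehat K_1\,uI_{10}
+\bigl(2\widehat K_2+4K_3^{\mathrm r}\bigr)uI_{21}
-8\widehat K_2\,\Delta\Bigr]\,.\;}
\label{R3ren}
\end{equation}
At $q=0$ the cubic symmetry of the spatial box, together with
$T_{\mu\mu}=-u$ and $Y_{\mu\mu}=I_{21}$, gives
\begin{equation}
\Delta=-\tfrac13(4I_{11}+u)(I_{21}-I_{32})\,.
\label{Delta}
\end{equation}

\section{Computation of the rotator spectrum and the mass gap}
\label{sec:gap}

\subsection{The spectrum from the free energy}

The states in which no mode with $\bfp\ne0$ is excited span $L^2(\SUN)$. This
space contains each representation $r\otimes\bar r$ exactly once. At weak
coupling these states lie about $2\pi/L$ below all others, so degenerate
perturbation theory gives an effective Hamiltonian for them. At each order it
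is a differential operator that commutes with left and right translations. By
Harish-Chandra's theorem~\cite{HC51} its eigenvalue is a symmetric polynomial
$\mcE(y)$ in
\begin{equation}
y_i=m_i-\frac1N\sum_jm_j+w_i\,,\qquad w_i=\frac{N+1}2-i\,,
\end{equation}
where the $m_i$ are the row lengths of the Young diagram of $r$. We regard $y$
as a traceless diagonal matrix and extend $\mcE$ to hermitian matrices by
conjugation invariance. One has $\tr y^2-\tr w^2=2C_2(r)$. Charge conjugation
makes $\mcE$ even, so
\begin{equation}
\mcE(y)=\mcE(0)+\frac{\tr y^2}\Theta+\mcE_4(y)+\mcE_6(y)+\dots\,,\qquad
E(r)=\mcE(y)-\mcE(w)\,,
\label{Ecal}
\end{equation}
with $\mcE_{2j}$ homogeneous of degree $2j$. This defines the moment of inertia
$\Theta$.

The Lagrangian depends on the spatially constant mode only through its angular
velocity. Apart from the kinetic term, of order $V_s/g^2$, all couplings of
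this velocity are $\mathcal O(g^0)$. The velocity itself is of order
$g^2y/V_s$. Hence $\mcE_{2j}=\mathcal O(g^{4j})$ for $j\ge2$, and through order
$g^8$ we need only $\Theta$ and the leading term of $\mcE_4$.

Up to terms that vanish exponentially in $\ell$,
\begin{equation}
Z(\Omega)=\sum_rd_r\,\mathrm{ch}_r\bigl(\mre^{iL_t\Omega}\bigr)\,
\mre^{-L_t\mcE(y)}\,,
\end{equation}
where $d_r$ is the dimension and $\mathrm{ch}_r$ the character of $r$. We use
the Harish-Chandra--Kirillov formula~\cite{HC57,Kir}. For traceless hermitian
$\theta$ with eigenvalues $\theta_i$ it reads
\begin{equation}
\mcJ(\theta)\,\mathrm{ch}_r(\mre^{i\theta})
=d_r\int_{\SUN}\!\mrd h\;\mre^{i\tr(\theta hyh^\dagger)}\,,\qquad
\mcJ(\theta)=\prod_{i<j}
\frac{\sin\frac12(\theta_i-\theta_j)}{\frac12(\theta_i-\theta_j)}\,.
\end{equation}
The weight $d_r^2\propto\prod_{i<j}(y_i-y_j)^2$ is symmetric and vanishes on
the walls of the Weyl chamber. The sum can therefore be extended to the whole
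weight lattice. After expanding in $\Omega$ and in the interaction, the summand
is a polynomial times a Gaussian of width $\propto1/g$. By Poisson summation
the sum equals the corresponding integral, with an error smaller than any power
of $g$. Since $\prod_{i<j}(y_i-y_j)^2$ is also the Jacobian for diagonalizing a
matrix, we obtain to all orders
\begin{equation}
Z(\Omega)=\frac{\mathrm{const}}{\mcJ(L_t\Omega)}\int\mrd^{N_1}y\;
\exp\bigl\{-L_t\bigl[\mcE(y)-i\tr(\Omega y)\bigr]\bigr\}\,.
\label{Zint}
\end{equation}
The integral runs over all traceless hermitian matrices. For quadratic $\mcE$
this is the exactness of the semiclassical heat kernel on a group
manifold~\cite{Dow}.

In~\eqref{Zint} $1/L_t$ is the loop counting parameter. Order by order in $g$
and $\Omega$ we therefore have
\begin{equation}
V_sf(\Omega)=\frac{\ln\mcJ(L_t\Omega)}{L_t}+\varphi(\Omega)
+\mathcal O(1/L_t)\,,
\label{match}
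\end{equation}
where $\varphi$ is the stationary value of $\mcE(y)-\mcE(0)-i\tr(\Omega y)$.
The stationary point is $y=i\Theta\Omega/2+\mathcal O(\Omega^3)$, and so
\begin{equation}
\varphi(\Omega)=\frac\Theta4\tr\Omega^2+\mcE_4(\Theta\Omega/2)
+\mathcal O(\Omega^6)\,.
\label{phi}
\end{equation}
The first term of~\eqref{match} contains only odd powers of $L_t$. \emph{The
$L_t$-independent part of $V_sf$ is thus the Legendre transform of the
spectrum, taken as a function of the shifted weight $y$.} Legendre transforms
of this kind are familiar from expansions at large charge~\cite{HORW}. Because
of the shift by $w$, the relation here holds for the lowest levels as well.

At order $\Omega^2$ we have $\ln\mcJ(\theta)=-\frac N{24}\tr\theta^2$, and
\eqref{match} becomes
\begin{equation}
2V_s\chi=\Theta-\frac N6L_t+\mathcal O(1/L_t)\,.
\end{equation}
Writing $\Theta=V_sg^{-2}\bigl(1+\sum_jg^{2j}\Theta_j\bigr)$ we conclude that
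\begin{equation}
\Theta_j=\lim_{\ell\to\infty}R_j\qquad\text{for all }j\ge2\,.
\label{limit}
\end{equation}
For $j=2$ this equality was found in~\cite{NW} by computing both sides.

\subsection{The quartic terms}

By~\eqref{phi} the leading term of $\mcE_4$ follows from the $\Omega^4$ term of
$f$ at order $g^0$. This consists of $\mcL_2$ at tree level and $\mcL_1$ at one
loop. The fluctuation operator in~\eqref{Lxi} is $(p_0+A)^2+\bfp^2-A^2$, where
$A=iM$ has the eigenvalues $\frac12(\Omega_i-\Omega_j)$. The modes with
$\bfp=0$ give exactly the first term of~\eqref{match}. A mode with $\bfp\ne0$
contributes $\frac12\tr\sqrt{\bfp^2-A^2}$ to $\varphi$, and the quartic term of
this is $-\tr A^4/(16|\bfp|^3)$. Now
\[
16\tr A^4=\sum_{i,j}(\Omega_i-\Omega_j)^4=2N\tr\Omega^4+6(\tr\Omega^2)^2\,.
\]
The quartic part of $\varphi$ is therefore
$-V_s[a\tr\Omega^4+b(\tr\Omega^2)^2]$, with
\begin{equation}
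a=L_0+L_3+\frac{Nz}{128}\,,\qquad b=L_1+L_2+\frac{3z}{128}\,,\qquad
z=\frac1{V_s}\sum_{\bfp\ne0}\frac1{|\bfp|^3}\,.
\label{ab}
\end{equation}
It follows that
\begin{equation}
\mcE_4(y)=-\frac{16g^8}{V_s^3}\bigl[a\tr y^4+b\,(\tr y^2)^2\bigr]
+\mathcal O(g^{10})\,.
\label{E4}
\end{equation}

\subsection{Renormalization of the mass gap in $d=4$}

Write $|\bfp|^{-3}=2\pi^{-1/2}\int_0^\infty\mrd t\,t^{1/2}\mre^{-t\bfp^2}$ and
apply Poisson summation for $t<L^2/4\pi$. This gives
\begin{equation}
z=\frac1{2\pi^2}\Bigl[-\frac1q+\ln L+\frac\alpha2-\frac13\Bigr]
+\mathcal O(q)\,,\qquad
\alpha=\int_1^\infty\mrd t\,\bigl(t^{1/2}+t^{-1}\bigr)
\sum_{\mathbf n\in\mathbb Z^3\setminus\{0\}}\mre^{-\pi t\mathbf n^2}\,.
\end{equation}
The constant $\alpha$ is called $\alpha_0^{(3)}(1)$ in~\cite{NW}. The first
three shells of the sum give $\alpha\approx0.1667$. The poles in~\eqref{ab}
cancel against those of~\eqref{Lren}, leaving
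\begin{equation}
a=\Lr0+\Lr3+\frac{N\Lambda}{256\pi^2}\,,\quad
b=\Lr1+\Lr2+\frac{3\Lambda}{256\pi^2}\,,\quad
\Lambda=\ln(\cov\mu L)+\frac\alpha2-\frac13\,.
\end{equation}

Next we take $\ell\to\infty$ in~\eqref{R3ren}. We use the constants
$\beta\equiv\beta_1^{(3)}=0.2257849594$, $\rho=0.8375369107$ and
$c_w=0.0986829798$ of~\cite{NW,NW16b}. The modes with $\bfp=0$ add $L_t/(12V_s)$
to each of $I_{10}$, $I_{21}$ and $I_{32}$. For the other modes the sum over
$p_0$ becomes an integral, and they add $-\beta/L^2$ times $1$, $\frac12$ and
$\frac38$ respectively. Also $I_{11}=\rho/L^4-u$, up to exponentially small
terms. With~\eqref{Delta} this gives
\begin{equation}
L^6uI_{10}\to\tfrac1{12}\,,\qquad L^6uI_{21}\to\tfrac1{12}\,,\qquad
L^6\Delta\to\tfrac16\rho\beta\,.
\end{equation}
By~\eqref{limit} the limit
\begin{equation}
c_3=\lim_{\ell\to\infty}r_3(\ell)
\end{equation}
exists. In fact~\eqref{Zint} shows that, up to exponentially small terms,
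$r_3(\ell)$ is a polynomial of degree at most two in $1/\ell$. The first power
comes from $\mcE_4$ and the second from $\mcE_6$.

The moment of inertia is
$\Theta=F^2L^3(1+\Theta_1/F^2+\Theta_2/F^4+\Theta_3/F^6+\dots)$. The known
coefficients~\cite{NW} are
\begin{equation}
L^2\Theta_1=N\beta\,,\qquad
L^4\Theta_2=\tfrac12N^2\bigl[\beta\bigl(\beta+\tfrac34\bigr)-2c_w\bigr]
-32\rho\widehat K_2\,,
\end{equation}
and the new one is
\begin{equation}
\boxed{\;
\begin{aligned}
L^6\Theta_3={}&N^3\Bigl[c_3
+\frac{5\,(3-16\rho\beta)}{576\pi^2}\ln(\cov\mu L)\Bigr]
-\frac{64}3N\rho\beta\,K_2^{\mathrm r}\\
&-4\Lr0+\frac43N(N^2+5)\Lr1+\frac43NN_1\Lr2+4N_1\Lr3\,.
\end{aligned}\;}
\label{Theta3}
\end{equation}
From~\eqref{Ecal} and~\eqref{E4}, the energy of every rotator level is
\begin{equation}
\boxed{\;E(r)=\frac{2C_2(r)}\Theta-\frac{16}{F^8L^9}
\Bigl\{a\bigl[\tr y^4-\tr w^4\bigr]
+b\bigl[(\tr y^2)^2-(\tr w^2)^2\bigr]\Bigr\}\,,\;}
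\label{levels}
\end{equation}
up to terms of order $F^{-10}L^{-11}$ times logarithms. The constant $c_3$
cancels in every ratio $E(r)/E(r')$ at this order.

The mass gap belongs to the fundamental representation, for which
$y_i=w_i+\delta_{i1}-1/N$. Using $\tr w^2=NN_1/12$, the two square brackets
in~\eqref{levels} are $N_1(N^4-3N^2+6)/(2N^3)$ and $N_1^2(N^2+6)/(6N^2)$. Hence
\begin{equation}
\boxed{\;m_1=\frac{N_1}{N\Theta}-\frac{8N_1}{F^8L^9}
\Bigl[\frac{N^4-3N^2+6}{N^3}\,a+\frac{N_1(N^2+6)}{3N^2}\,b\Bigr]\,.\;}
\label{gap}
\end{equation}
For two flavors it is customary to write $m_1=3/(2\Theta_{\rm gap})$. The
coefficient of $(FL)^{-6}$ in $\Theta_{\rm gap}/(F^2L^3)$ is then
\begin{equation}
8c_3+16\lr1+12\lr2-\frac{32}3\rho\beta\,(\lr1+2\lr2)
+\frac{5(3-4\rho\beta)}{18\pi^2}\ln(\cov\mu L)
+\frac5{8\pi^2}\Bigl(\frac\alpha2-\frac13\Bigr)\,.
\end{equation}

We finally compare with earlier work. Treat $\mcE_4$ in~\eqref{Zint} to first
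order, with Gaussian variance
$\langle y^ay^b\rangle_c=\Theta\delta_{ab}/(4L_t)$. The Laplacian in the
components $y^a$ maps $\tr y^4$ to $8(2N^2-3)\tr y^2/N$, and $(\tr y^2)^2$ to
$8(N^2+1)\tr y^2$. The resulting correction to the susceptibility is
\begin{equation}
\frac{\delta\chi}\chi=\frac{16}{F^4L^4\ell}
\Bigl[\frac{2N^2-3}N\,a+(N^2+1)\,b\Bigr]\,.
\end{equation}
This is precisely the $1/\ell$ term found at two loops in~\cite{NW}, including
its constant. It also shows that $\chi$ at third order fixes only one
combination of $a$ and $b$.

For $N=2,3$ one combination is enough, because $\tr y^4=\frac12(\tr y^2)^2$,
and~\eqref{levels} then has the form assumed in~\cite{BNW}. In $d=2$, where
$L_i=0$ and $z=\zeta(3)L^2/(4\pi^3)$, eq.~\eqref{E4} reads
\begin{equation}
L\,\mcE_4(y)=-\frac{\zeta(3)\,g^8}{32\pi^3}\bigl[N\tr y^4+3(\tr y^2)^2\bigr]\,.
\end{equation}
For $N=2,3$ the coefficient of $g^8C_2^2$ in $LE$ is thus
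$-(N+6)\zeta(3)/(16\pi^3)$. For exactly these two values of $N$ it equals the
coefficient $-5N^2\zeta(3)/[8\pi^3(N^2+1)]$ of~\cite{BNW}. Both cases have been
tested against the nonperturbative spectrum~\cite{NW18,BNW}.

For $N\ge4$ the energy is not a function of $C_2$. For example, the SU(4)
representations $\mathbf{50}$ and $\mathbf{70}$ have $y=(3,2,-2,-3)$ and
$y=(4,0,-1,-3)$. Both have $C_2=21/2$, so they are degenerate in~\cite{BNW}.
Their values of $\tr y^4$ are 194 and 338, and we find
\begin{equation}
E(\mathbf{70})-E(\mathbf{50})=
\begin{cases}
-\dfrac{2304}{F^8L^9}\Bigl(\Lr0+\Lr3+\dfrac{\Lambda}{64\pi^2}\Bigr)\,,& d=4\,,
\\[2ex]
-\dfrac{18\,\zeta(3)\,g^8}{\pi^3L}\,,& d=2\,.
\end{cases}
\end{equation}

\appendix

\section{Group factors}
\label{app:group}

Let $F_{ab,cd}=f_{abe}f_{cde}$. For each of the four operators in $\mcL_2$,
divided by 4, the table lists the tensor $\kappa$ and its
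contractions~\eqref{kappas}.
\[
\begin{array}{c|c|ccc}
i&\kappa^{(i)}_{abcd}&\kappa_1/N_1&\kappa_2/N_1&\kappa_3/N_1\\ \hline
1&\delta_{ab}\delta_{cd}&N_1&1&N\\
2&\frac12(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})&1&N^2/2&-N/2\\
3&\frac1N\delta_{ab}\delta_{cd}+\frac12d_{abe}d_{cde}
&N_1/N&(N^2-2)/(2N)&N^2/4\\
0&\kappa^{(3)}_{abcd}-\frac12(F_{ac,bd}+F_{ad,bc})&-1/N&N_1/N&-N^2/2
\end{array}
\]
The entries follow from $d_{abc}d_{abc}=(N^2-4)N_1/N$,
$f_{acx}f_{bdx}d_{cde}=\frac N2d_{abe}$, $F_{ac,bd}F_{ac,bd}=N^2N_1$ and
$F_{ad,bc}F_{ac,bd}=\frac12N^2N_1$. Multiplying row $i$ by $-4L_i$ and summing
gives~\eqref{Ks}. The rows obey the known operator relations for $N=2$ and
$N=3$ listed in~\cite{NW}.

\section{The pole of the three-loop sums}
\label{app:poles}

The sums have no overall divergence, since there is no mass. Shrinking a
two-loop subgraph, or two disjoint one-loop subgraphs, leaves a one-loop sum
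that vanishes as in sect.~\ref{sec:graphs}. The pole is therefore a sum over
one-loop subgraphs. Each term is the infinite volume pole part of the subgraph,
inserted into the remaining sum. We give residues in units of
$\eta=-1/(8\pi^2q)$. The poles of $B$ and $B_{\mu\nu}$ are $\eta$ and
$\eta(P_\mu P_\nu-\delta_{\mu\nu}P^2)/12$. We abbreviate
\[
\Pi_1=I_{10}I_{11}\,,\qquad \Pi_2=I_{21}I_{11}\,,\qquad
\Pi_3=T_{\mu\nu}Y_{\mu\nu}\,,
\]
so that $\Delta=\Pi_3-\Pi_2$.

As an example take the loop formed by lines 2 and 3 in $[\eps_1^2s^2]_4$. The
integral of $K^4/[(K-p_1)^2(K+p_4)^2]$ has the residue
$\frac13[4(p_1\cdot p_4)^2-p_1^2p_4^2]$, up to terms odd in $p_4$. Summing this
with the weight $p_{10}^2G_1^3G_4$ gives $\frac13(4\Pi_3+uI_{21})$.

To treat $X_4$ put $\sigma=\sum_ip_i^2$, $r=\frac12(p_1-p_2)$ and
$r'=\frac12(p_3-p_4)$. The three invariants $s$, $t$ and $(p_1+p_3)^2$ add up
to $\sigma$, and $t-(p_1+p_3)^2=-4r\cdot r'$. Relabelling lines then gives
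\begin{equation}
X_3+X_4=\Bigl[\tfrac13\eps_1^2\sigma^2
+\eps_1\eps_2\bigl(\tfrac34s^2-\tfrac32s\sigma+\tfrac14\sigma^2
-4(r\cdot r')^2\bigr)\Bigr]_4\,.
\label{X34}
\end{equation}
The residues are collected in the table. Its last column is used in
Appendix~\ref{app:d1}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|r}
\text{sum}&\text{residue in }d=4&\text{value in }d=1\\ \hline
uI_{10}I_{31}&\frac14uI_{10}&7\\
uI_{21}I_{31}&\frac14uI_{21}&7\\
uI_{20}I_{21}&uI_{21}&7\\
I_{10}W&\frac53\Pi_1+\frac16uI_{10}&28\\
uW_a&uI_{21}+\frac12uI_{10}&2\\
uW_b&\frac13uI_{21}+\frac16uI_{10}&5\\
X_1&\frac{20}3\Pi_1+\frac23uI_{10}&44\\
X_2&\frac14uI_{21}+\frac18uI_{10}&51/4\\
{}[\eps_1^2s^2]_4&\frac53\Pi_1+\frac{20}3\Pi_3-\frac43uI_{21}-\frac13uI_{10}&68\\
{}[\eps_1\eps_2s^2]_4&\frac{40}3\Pi_2+\frac43uI_{21}&128\\
{}[\eps_1^2\sigma^2]_4&5\Pi_1-6uI_{21}-7uI_{10}&222\\
{}[\eps_1\eps_2\sigma^2]_4&-\frac{10}3\Pi_1+4uI_{21}+\frac53uI_{10}&52\\
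{}[\eps_1\eps_2s\sigma]_4&\frac{20}3\Pi_2+\frac23uI_{21}+uI_{10}&176\\
{}[\eps_1\eps_2(r\cdot r')^2]_4&\frac5{24}\Pi_1-\frac14uI_{21}+\frac1{48}uI_{10}&-13
\end{array}
\]
The residue of $W$ agrees with~\cite{NW16b}. The residue of $X_3$ is
$\frac53\Pi_1+\frac{20}3\Delta-2uI_{21}-\frac13uI_{10}$, and by~\eqref{X34}
that of $X_3+X_4$ is $-\frac72uI_{10}$. In~\eqref{R3a} the terms with $\Pi_1$
cancel, and the total is
\[
\tfrac56uI_{10}+\tfrac53uI_{21}-\tfrac{20}3\Delta=\tfrac56\,\mcU\,.
\]
This is~\eqref{pole}.

\section{Check against the exact rotator in $d=1$}
\label{app:d1}

In $d=1$ the O($n$) model is the rotator on the sphere $S^m$, $m=k+1$. Let
$z_0(t)$ be the heat trace of the sphere and $t=g^2L_t/2$. Then
$R=-(2t/m)\,\mrd\ln z_0/\mrd t$, and for small $t$
\[
\ln z_0=\mathrm{const}-\frac m2\ln t
+m(m-1)\Bigl[\frac t6-\frac{(m-3)\,t^2}{180}
-\frac{(m-3)(m+2)\,t^3}{2835}+\dots\Bigr]\,.
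\]
The coefficient of $g^6$ in $R$ must therefore be $k(k-2)(k+3)L_t^3/3780$.

For $L_t=1$ the propagator is $G(x)=\frac12(x-\frac12)^2-\frac1{24}$ on
$[0,1]$. All our sums reduce to integrals of Bernoulli polynomials. In
dimensional regularization the contact terms obey $\delta(0)=0$ and
$\delta(x)\,\partial_\mu G\,\partial_\mu G=0$. In units of $L_t^3/60480$, any
product of three factors $I_{10}$ or $I_{21}$ equals 35, and $u^2I_{41}=2$. The
other values are in the last column of the table above. They give $X_3=4$ and
$X_4=-33$, and hence
\[
\Phi_1=12k(1-k)\,,\qquad \Psi_2=-8k^2-2k+42\,.
\]
Thus $-\Phi_1-2k\Psi_2=16k(k-2)(k+3)$, which is the exact result for every $n$.

\end{document}
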